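\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand\E{\operatorname{\mathbb E}}
\renewcommand\Pr{\operatorname{\mathbb P}}
\newcommand\tE{\widetilde{\mathbb E}}
\newcommand\tP{\widetilde{\mathbb P}}
\newcommand\eps{\varepsilon}
\newcommand\one{\mathbf 1}
\newcommand\Z{\mathbb Z}
\newcommand\cD{\mathcal D}
\newcommand\cF{\mathcal F}
\newcommand\cG{\mathcal G}
\newcommand\cH{\mathcal H}
\newcommand\cP{\mathcal P}

\begin{document}
\title[Greedy packing of cubes in a box]
{The Greedy Packing of Cubes in a Box of Twice Their Side}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cubes of side $N$ are placed one at a time, at uniformly random free integer
positions in the box $[0,2N]^d$, until there is no room for another. Itoh's
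problem is to find the density of the resulting packing in high dimension.
For $N=2$, simulations led to the conjecture that it decays as a power of $d$,
while the best lower bound was $(3/4)^d$. We show that, for every fixed
$N\ge2$, the density is concentrated around $\Phi(\log_2\log d)/\log d$, where
$\Phi$ is an explicit non-constant periodic function that stays within
$10^{-5}$ of $1/(2\log 2)$. In particular, the conjecture is false. We also
find the asymptotic distribution of the number of coordinates in which the
cube blocking a given corner touches neither wall.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

This paper solves Itoh's problem on the random sequential packing of cubes in
high dimension. We find the asymptotic density of the packing, and it is not
of the conjectured form.

The method comes from the analysis by Brightwell, Janson and Luczak \cite{BJL}
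of the greedy independent set in a random graph with given degrees. They run
the algorithm with exponential clocks, follow only the objects that are still
empty, and change time so that the equations for objects of different sizes
decouple. In their new time $\tau$, vertices of degree $k$ escape blocking
with probability $e^{-k\tau}$. Here the objects will be the faces of a
hypercube, and a face with $k$ vertices will stay empty with probability
roughly $e^{-k\tau}$, in the range that matters.

\medskip

Fix an integer $N\ge2$. The candidates for the packing are the cubes
$z+[0,N]^d$ with $z\in\{0,1,\dots,N\}^d$, all of which lie in the box
$[0,2N]^d$. At each step we add a cube chosen uniformly among the candidates
whose interiors miss the cubes already placed, and we stop when there is none.
Let $Z_d$ be the final number of cubes. The density of the packing is
$2^{-d}Z_d$, and we write $\gamma_d=2^{-d}\E Z_d$.

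This is a discrete relative of R\'enyi's parking problem \cite{Renyi}. Itoh
and Ueda \cite{IU} simulated the case $N=2$, and their data suggested that
$\gamma_d$ behaves as $d^{-a}$ for some constant $a>0$; see also Itoh and
Solomon \cite{IS} and the book by Dutour Sikiri\'c and Itoh \cite{book}. The
best rigorous estimate that we know for $N=2$ is Poyarkov's bound
$\E Z_d\ge(3/2)^d$ \cite{Poyarkov}, that is, $\gamma_d\ge(3/4)^d$. Dutour
Sikiri\'c and Itoh \cite{DI} studied the opposite regime, with $d$ fixed and
$N\to\infty$.

Define the function
\begin{equation}\label{Phi}
\Phi(x)=\frac12\sum_{i\in\Z}2^{x-i}\exp(-2^{x-i}),
\end{equation}
which is positive and has period $1$. Logarithms are natural unless a base is
shown.

\begin{theorem}\label{thm.main}
Fix $N\ge2$. As $d\to\infty$,
\begin{equation}\label{main}
\E\left|\frac{Z_d}{2^d}-\frac{\Phi(\log_2\log d)}{\log d}\right|
=O\left(\frac{\log\log d}{(\log d)^2}\right).
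\end{equation}
In particular, $\gamma_d\sim\Phi(\log_2\log d)/\log d$, and $Z_d/\E Z_d\to1$
in probability.
\end{theorem}

The proof also describes the cubes that are used. As we shall see, exactly one
cube $z+[0,N]^d$ of the final packing overlaps the corner cube $[0,N]^d$. Let
$J$ be the number of its coordinates $z_i$ that lie strictly between $0$
and~$N$.

\begin{theorem}\label{thm.dim}
Fix $N\ge2$. As $d\to\infty$, uniformly in $i\in\Z$,
\begin{equation}
\Pr(J\le i)=\exp(-2^{-i}\log d)+O\left(\frac{\log\log d}{\log d}\right).
\end{equation}
\end{theorem}

\begin{remark}
Substituting $y=2^x$ in the integrals for the Fourier coefficients gives
\[
\Phi(x)=\frac1{2\log2}\sum_{k\in\Z}
\Gamma\Bigl(1-\frac{2\pi\mathrm ik}{\log2}\Bigr)e^{2\pi\mathrm ikx},
\]
a type of oscillation familiar from the analysis of algorithms \cite{FGD}.
Since $|\Gamma(1+\mathrm iy)|^2=\pi y/\sinh\pi y$, the function $\Phi$ is not
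constant, but it differs from $1/(2\log2)=0.7213\ldots$ by less than
$10^{-5}$. Thus $\gamma_d\log d$ has no limit.
\end{remark}

Here is the heuristic behind these formulae. The process is equivalent to
choosing disjoint faces of $\{0,1\}^d$ greedily, and $J$ is the dimension of
the face that covers a given vertex. Measure time so that a vertex is still
uncovered at time $\tau$ with probability $e^{-\tau}$. If vertices were
covered independently, then faces of dimension $m$ would cover a given vertex
at a rate proportional to
\[
\binom dm(N-1)^m e^{-2^m\tau}.
\]
This is largest, roughly, for the least $m$ with $2^m\tau\ge\log d$. The time
$\Theta$ at which the vertex is covered is standard exponential, so we expect
$J=\lceil\log_2(\Theta^{-1}\log d)\rceil$. This leads to both theorems, since
$\gamma_d=\E2^{-J}$.

The process is a random greedy hypergraph matching. Such matchings have been
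studied by Spencer \cite{Spencer}, R\"odl and Thoma \cite{RT}, Bennett and
Bohman \cite{BB} and, recently, Keevash \cite{Keevash}, for uniform
hypergraphs with small codegrees. Our hypergraph is of a different kind: the
first faces chosen have exponentially many vertices, and codegrees are
comparable to degrees. We do not follow this early phase precisely. Instead we
give every vertex its own time scale, namely its accumulated rate of being
covered, and we compare these time scales with $\tau$ by means of a relative
entropy. The early phase adds very little to this entropy. In its later drift,
the first-order terms cancel.

\medskip

The rest of the paper is arranged as follows. Section~\ref{sec:process} sets
up the process in continuous time. In Section~\ref{sec:drift} we find the
drift of the entropy, and bound the rate at which a face is blocked.
Section~\ref{sec:large} deals with large faces and the early phase, and
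Section~\ref{sec:small} with the faces that dominate afterwards. The theorems
are proved in Section~\ref{sec:analysis}.

\section{Description of the process}\label{sec:process}

Throughout, $d$ is large, and
\[
L=\log d,\qquad w=N-1,\qquad b=\frac{2+w}{1+w}\in(1,\tfrac32].
\]
The letters $c$ and $C$ denote positive constants that depend only on $N$ and
may change from line to line.

A \emph{face} of $Q=\{0,1\}^d$ is a subset $S$ obtained by fixing some of the
coordinates. The free coordinates are its \emph{directions}, and they form a
set $D(S)$. An $m$-face has $m$ directions and $2^m$ vertices. By considering
one coordinate at a time, we see that faces have the \emph{Helly property}:
three faces that meet pairwise have a common vertex.

To a position $z$ we associate the face whose $i$th coordinate is $0$ if
$z_i=0$, is $1$ if $z_i=N$, and is free otherwise. Two cubes have disjoint
interiors exactly when their faces are disjoint, and each $m$-face arises from
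$w^m$ positions. We may therefore generate the packing as follows. Give each
$m$-face an independent exponential clock of rate $w^m$. A set $W\subseteq Q$
is \emph{empty} at time $t$ if it is disjoint from all faces chosen so far.
When the clock of an empty face rings, that face is chosen.

Single vertices are faces, so the process ends with a partition of $Q$. Let
$S_v$ be the chosen face containing $v$, let $J_v$ be its dimension, and let
$T_v$ be the time at which it is chosen. Then $J=J_{(0,\dots,0)}$ and
\begin{equation}\label{Zsum}
Z_d=\sum_{v\in Q}2^{-J_v}.
\end{equation}

Let $I_W(t)$ indicate that $W$ is empty at time $t$, and let $X_t(W)$ be the
total rate of the empty faces that meet $W$. Define
\[
h_W(t)=\int_0^tX_s(W)\,ds,\qquad M_W(t)=I_W(t)e^{h_W(t)}.
\]
Faces meeting $W$ are chosen with intensity $X_t(W)$. Hence $M_W$ is a
martingale with mean $1$ for the natural filtration $(\cF_t)$, and it is
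bounded on finite intervals. (See \cite{Bremaud} for exponential martingales
and the associated changes of measure.) In particular,
\begin{equation}\label{max}
\Pr\bigl(I_W(t)=1\text{ and }h_W(t)\ge h\text{ for some }t\bigr)\le e^{-h}.
\end{equation}

For a vertex $v$ we write $I_v$, $M_v$ and $H_v=h_{\{v\}}$. Clearly
$h_W\le\sum_{v\in W}H_v$. We have $X_t(\{v\})\ge1$ before $T_v$, and $H_v$ is
constant after $T_v$. Optional stopping for $M_v$ shows that $\xi_v=H_v(T_v)$
is standard exponential, and that so is $\xi_v-H_v(t)$, given $\cF_t$, on the
event $T_v>t$. Since $\Pr(\xi_v\le x)\le x$ and $\E\xi_v^2=2$, every event $A$
satisfies
\begin{equation}\label{xi}
\tfrac12\Pr(A)^2\le\E[\xi_v;A]\le\sqrt{2\Pr(A)}.
\end{equation}

The law of the process is invariant under the automorphisms of $Q$. Let
$n_m=\binom dm w^m$. If $f(S,t)$ is predictable and is defined in a way that
commutes with automorphisms, then
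\begin{equation}\label{cover}
\E f(S_v,T_v)=\int_0^\infty\sum_m n_m\E\bigl[I_S(t)f(S,t)\bigr]\,dt,
\end{equation}
where, in the $m$th term, $S$ is any fixed $m$-face. If the random variables
$\chi_v$ are also defined symmetrically, then averaging over $v$ gives
\begin{equation}\label{avg}
\E\bigl[\chi_vf(S_v,T_v)\bigr]
=\E\Bigl[2^{-J_v}\sum_{z\in S_v}\chi_z\,f(S_v,T_v)\Bigr].
\end{equation}
Both formulae will be used only for non-negative or integrable quantities.
Taking $\chi_v$ to be the indicator of a symmetrically defined event $A_v$, we
obtain
\begin{equation}\label{union}
\Pr\bigl(J_v\le m\text{ and }A_z\text{ holds for some }z\in S_v\bigr)
\le2^m\Pr(A_v).
\end{equation}

Finally we change time. Let $a_m(t)$ be the probability that a given $m$-face
is empty, and let $u=a_0$. By \eqref{cover},
\begin{equation}\label{du}
-u'(t)=\sum_m n_ma_m(t).
\end{equation}
The new time $\tau(t)=-\log u(t)$ increases continuously and strictly from $0$
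to $\infty$, and $\Theta_v=\tau(T_v)$ is standard exponential.

\section{Drift}\label{sec:drift}

We compare $H_v$ with $\tau$ through the variables
\[
y_v(t)=H_v(t)-\tau(t),\qquad x_S(t)=\sum_{v\in S}y_v(t).
\]
For given $v$ and $t$, let $\tP$ be the probability measure with density
$M_v(t)$. Put $g(y)=1-(1+y)e^{-y}\ge0$ and
\[
\Psi(t)=\tE\,g(y_v(t)),\qquad \psi(t)=u(t)\Psi(t).
\]
Since $\tE e^{-H_v(t)}=u(t)$, we have $\tE e^{-y_v}=1$. Thus
$\Psi=\tE[-y_ve^{-y_v}]$ is the relative entropy of
$\Pr(\,\cdot\mid T_v>t)$ with respect to $\tP$.

\begin{lemma}\label{Ldrift}
We have
\begin{equation}\label{drift}
\psi(t)=\E[\xi_v-\Theta_v;\,T_v\le t]
=\int_0^t\sum_m n_m2^{-m}\E\bigl[I_S(s)x_S(s)\bigr]\,ds.
\end{equation}
Moreover, with $y=y_v(t)$ and $y^-=\max(-y,0)$,
\begin{equation}\label{ybounds}
\tE\min(y,1)\le2\Psi,\qquad \tE(y^-)^2\le2\Psi,\qquad \tP(y\ge1)\le4\Psi.
\end{equation}
\end{lemma}

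\begin{proof}
Both $\xi_v$ and $\Theta_v$ have mean $1$. On $T_v>t$, the conditional mean of
$\xi_v$ given $\cF_t$ is $H_v(t)+1$. Also $\E[\Theta_v;T_v>t]=u(\tau+1)$.
Therefore
\[
\E[\xi_v-\Theta_v;\,T_v\le t]=\E[I_v(t)(\tau-H_v(t))]=u\,\tE[-ye^{-y}]=\psi(t).
\]
The second equality in \eqref{drift} follows from \eqref{avg} and
\eqref{cover}.

Using $g'(y)=ye^{-y}$, one checks that $g(y)\ge y^2/2$ for $y\le0$, that
$g(y)\ge1/4$ for $y\ge1$, and that $\min(y,1)+e^{-y}-1\le2g(y)$ for all $y$.
These give \eqref{ybounds}.
\end{proof}

The bound $h_S\le\sum_{v\in S}H_v$ is wasteful when the faces that meet $S$
share directions with it. To measure this, let $X_t(v,i)$ be the total rate of
the empty faces that contain $v$ and have $i$ as a direction, and put
$H_{v,i}(t)=\int_0^tX_s(v,i)\,ds$.

\begin{lemma}\label{Loverlap}
Let $S$ be a face. For each $v\in S$, let $A_v\subseteq D(S)$ have at most $k$
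elements. Then, for every outcome of the process and every $t$,
\[
h_S(t)\ge\Bigl(\frac b2\Bigr)^{k}\sum_{v\in S}
\Bigl(H_v(t)-\sum_{i\in D(S)\setminus A_v}H_{v,i}(t)\Bigr).
\]
\end{lemma}

\begin{proof}
If a face $S'$ meets $S$, then $|S\cap S'|=2^{|D(S)\cap D(S')|}$. Hence
\[
X_s(S)=\sum_{v\in S}\ \sum_{S'\ni v}I_{S'}(s)\,w^{|D(S')|}\,2^{-|D(S)\cap D(S')|}.
\]
Fix $v$, and keep only the empty faces $S'\ni v$ with no direction in
$D(S)\setminus A_v$. Their total rate is at least
$X_s(\{v\})-\sum_{i\in D(S)\setminus A_v}X_s(v,i)$. Their direction sets form
a family closed under taking subsets, because a subset of an empty face is
empty.

Give each direction weight $w$, and each set the product of the weights of its
elements. Now halve the weights of the directions in $A_v$, one at a time.
Just before we treat $i$, the members of the family containing $i$ weigh at
most $w$ times as much as the other members. So halving the weight of $i$
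multiplies the total by at least $(1+w/2)/(1+w)=b/2$. Sum over $v$ and
integrate over $s$.
\end{proof}

\section{Large faces}\label{sec:large}

\begin{lemma}\label{Ltail}
For $m\ge1$ we have $\Pr(J_v\ge m)\le CLb^{-m/2}$. Consequently,
$\E J_v=O(\log L)$.
\end{lemma}

\begin{proof}
By \eqref{max}, the probability that $J_v=\ell$ and $h_{S_v}(T_v)>2\ell L$ is
at most $\binom d\ell d^{-2\ell}\le d^{-\ell}$. Let $A$ be the event that
$J_v\ge m$ and $h_{S_v}(T_v)\le2J_vL$. On $A$, Lemma~\ref{Loverlap} with
$A_z=D(S_v)$ for all $z$ gives
\[
2^{-J_v}\sum_{z\in S_v}\xi_z\le2J_vLb^{-J_v}\le CLb^{-m/2}.
\]
By \eqref{xi} and \eqref{avg}, $\frac12\Pr(A)^2\le CLb^{-m/2}\Pr(A)$. Since
$\Pr(J_v\ge m)\le\Pr(A)+2d^{-m}$, the result follows.
\end{proof}

\begin{remark}
By \eqref{Zsum} and Jensen's inequality, $\gamma_d\ge2^{-\E J}\ge L^{-C}$. So
Lemma~\ref{Ltail} already rules out a power law.
\end{remark}

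We now fix some constants, all depending only on $N$. Choose $\alpha>1$ and
$\beta$ with $(2/b)^\alpha<\beta<2$. Then choose $K$ such that
\begin{equation}\label{K}
(b/2)^{\alpha(r+6)}(K\beta^r-1)\ge r+6\qquad\text{for all }r\ge0,
\end{equation}
and an integer $r_0\ge1$ such that $0.8\cdot2^r\ge K\beta^r$ for $r>r_0$. Put
$K_1=3\cdot2^{r_0}$ and $k_0=2(r_0+5)$. Finally, choose $\eps>0$ so small that
\begin{equation}\label{eps}
\alpha(1-3\eps)\ge1,\qquad 20\eps k_0\le b-1.
\end{equation}
We also set
\[
m_0=\lceil L^{2/3}\rceil,\qquad m_1=\lceil L^{3/4}\rceil,\qquad
\tau_0=2^{-m_0}L,\qquad \tau_1=3\log L,
\]
and define $t_0$ and $t_1$ by $\tau(t_i)=\tau_i$. Note that $C^{m_1}=d^{o(1)}$
for every constant $C$.

The set of \emph{special} directions at $v$ at time $t$ is
\[
D_v(t)=\{i:H_{v,i}(t)>d^{-\eps}\}.
\]
Let $k_S(t)=\max_{v\in S}|D_v(t)\cap D(S)|$. We call an $m$-face $S$
\emph{tame} at time $t$ if $m\le m_1$ and every $v\in S$ has
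$H_v(t)\le L^{4/5}$ and $|D_v(t)|\le d^{2\eps}$. For $m\le m_1$,
Lemma~\ref{Loverlap} gives
\begin{equation}\label{hlow}
h_S\ge(b/2)^{k_S}\Bigl(\sum_{v\in S}H_v-m2^md^{-\eps}\Bigr),
\qquad\text{where }m2^md^{-\eps}\le d^{-\eps+o(1)}\le1.
\end{equation}
By symmetry, any given set $A$ of $k$ directions satisfies
\begin{equation}\label{sym}
\Pr\bigl(A\subseteq D_v(t),\ |D_v(t)|\le d^{2\eps}\bigr)\le d^{-k(1-2\eps)}.
\end{equation}
There are at most $4^m$ pairs $(v,A)$ with $v\in S$ and $A\subseteq D(S)$, so
\begin{equation}\label{ktail}
\Pr(S\text{ is tame},\ k_S\ge k)\le d^{-k(1-3\eps)},\qquad k\ge1.
\end{equation}

\begin{lemma}\label{Ltame}
We have $\Pr(|D_v(\infty)|>d^{2\eps})\le Ld^{-\eps}$. The probability that
$S_v$ is not tame at time $T_v$ is at most $\zeta:=\exp(-cL^{3/4})$.
\end{lemma}

\begin{proof}
We have $\E H_{v,i}(\infty)=\Pr(i\in D(S_v))$. Thus
$\E\sum_iH_{v,i}(\infty)=\E J_v\le L$, and the first claim follows from
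Markov's inequality. By \eqref{union} and Lemma~\ref{Ltail}, the probability
in the second claim is at most
$CLb^{-m_1/2}+2^{m_1}(e^{-L^{4/5}}+Ld^{-\eps})$.
\end{proof}

\begin{lemma}\label{Lfar}
For every face $S$, every time $t$ and every integer $r\ge0$,
\[
\Pr\Bigl(S\text{ is empty and tame},\ \sum_{v\in S}H_v\ge K\beta^rL\Bigr)
\le d^{-r-5}.
\]
\end{lemma}

\begin{proof}
By \eqref{ktail} and \eqref{eps}, the case $k_S>\alpha(r+6)$ has probability
at most $d^{-r-6}$. In the other case, \eqref{hlow} and \eqref{K} give
$h_S\ge(r+6)L$, and \eqref{max} yields the same bound.
\end{proof}

This is enough to control the early phase.

\begin{lemma}\label{Learly}
For $t\le t_0$ we have $\psi(t)\le L^44^{-m_0}$.
\end{lemma}

\begin{proof}
Let $j_0$ be the largest integer with $2^{j_0}\tau_0\le\frac12$. For
$t\le t_0$, a union bound gives $a_{j_0}(t)\ge1-2^{j_0}\tau_0\ge\frac12$. Hence
\eqref{du} implies $t_0\le2/n_{j_0}$.

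Let $A$ be the event that $T_v\le t_0$ and one of the following holds:
$S_v$ is not tame at time $T_v$; or $J_v<j_0$; or $J_v=j_0+r$ with $r\ge0$ and
$\sum_{z\in S_v}\xi_z\ge K\beta^rL$. We have $n_{j_0+r}\le n_{j_0}(wd)^r$. So,
by \eqref{cover} and Lemmas~\ref{Ltame} and~\ref{Lfar},
\[
\Pr(A)\le\zeta+t_0\sum_{m<j_0}n_m+t_0n_{j_0}\sum_{r=0}^{m_1}w^rd^{-5}
\le\zeta+d^{-1/2}.
\]
If $T_v\le t_0$ and $A$ fails, then the average of $\xi_z$ over $z\in S_v$ is
at most $KL2^{-j_0}\le4KL\tau_0$. Also $\Pr(T_v\le t_0)\le\tau_0$. By
\eqref{drift}, \eqref{avg} and \eqref{xi},
\[
\psi(t)\le\E[\xi_v;T_v\le t_0]\le4KL\tau_0^2+\sqrt{2\Pr(A)}\le L^44^{-m_0}.
\qedhere
\]
\end{proof}

\section{Small faces}\label{sec:small}

In this section we fix $t\in[t_0,t_1]$ and write $\tau=\tau(t)$. Random
variables are evaluated at time $t$ unless another time is shown. All
estimates are uniform in $t$.

For $0\le m\le m_1$, let
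\[
\lambda_m=n_me^{-2^m\tau},\qquad \Lambda=\max_m\lambda_m,
\]
and let $j$ be the least index at which the maximum is attained. For $m<m_1$,
\begin{equation}\label{ratio}
L-\log L-2^m\tau\le\log\frac{\lambda_{m+1}}{\lambda_m}\le L+\log w-2^m\tau .
\end{equation}
Since $\tau_0\le\tau\le\tau_1$, it follows that
\begin{equation}\label{j}
1\le j\le m_0+1,\qquad 0.9L\le2^j\tau\le3L,\qquad \Lambda\ge n_jd^{-3}.
\end{equation}
If $m\le j+r_0$, then $2^m\tau\le K_1L$. We put $h^*=(K_1+1)L$, so that
$h^*\ge2^m\tau+L$ for these $m$.

We call an $m$-face $S$ \emph{plain} if it is tame, $m\le j+r_0$ and $k_S=0$.
Our first aim is to show that tame faces that are not plain contribute almost
nothing to the growth of $\psi$. For this we need a version of \eqref{ktail}
weighted by $M_S$.

\begin{lemma}\label{Lweighted}
Let $S$ be an $m$-face with $m\le j+r_0$, and let $1\le k<k_0$. Then
\[
\E\bigl[M_S;\ S\text{ is tame},\ h_S\le h^*,\ k_S\ge k\bigr]\le d^{-k(1-4\eps)}.
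\]
\end{lemma}

\begin{proof}
We may assume $k\le m$. Fix a vertex $v$ and a set $A$ of $k$ directions, and
let $F$ be the face through $v$ with $D(F)=A$. Let $Y$ be the average, over
all $m$-faces $S'\supseteq F$, of
\[
M_{S'}\one\Bigl\{\max_{z\in S'}H_z\le L^{4/5},\ h_{S'}\le h^*\Bigr\}.
\]
We claim that $\E Y^q\le d^{o(1)}$ for each fixed positive integer $q$.

Choose $m$-faces $S_1,\dots,S_q\supseteq F$ uniformly and independently of
each other and of the process. Put $U_i=S_1\cup\dots\cup S_i$ and
$G_i=S_i\cap U_{i-1}$. By the Helly property, a face that meets both $S_i$ and
$U_{i-1}$ also meets $G_i$. Hence $h_{U_i}\ge h_{U_{i-1}}+h_{S_i}-h_{G_i}$, and
\[
\prod_{i=1}^qM_{S_i}\le M_{U_q}\exp\Bigl(\sum_{i=2}^qh_{G_i}\Bigr).
\]
Let $s_i$ be the number of directions of $S_i$ outside $A$ that also occur in
one of $S_1,\dots,S_{i-1}$. Then $|G_i|\le2^{k+s_i}$. So, when the indicators
in the definition of $Y$ equal $1$, we have
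$h_{G_i}\le\min(2^{k+s_i}L^{4/5},h^*)$. Given the earlier faces, the
probability that $s_i\ge s$ is at most $(qm^2/(d-k))^s\le d^{-s/2}$. Since
$\E M_{U_q}=1$,
\[
\E Y^q\le\Bigl(\sum_{s\ge0}d^{-s/2}
\min\bigl(\exp(2^{k+s}L^{4/5}),\,d^{K_1+1}\bigr)\Bigr)^{q-1}.
\]
The boundedly many terms with $s\le2K_1+4$ are each at most $d^{o(1)}$, and
the remaining terms sum to less than $1$. This proves the claim.

If $k_S\ge k$, then $A\subseteq D_v\cap D(S)$ for one of at most $4^m$ pairs
$(v,A)$ with $v\in S$ and $|A|=k$. By symmetry, each pair contributes at most
$\E[Y;\,A\subseteq D_v,\,|D_v|\le d^{2\eps}]$ to the expectation in the lemma.
By \eqref{sym} and H\"older's inequality with $q=\lceil1/\eps\rceil$, this is
at most $d^{-k(1-3\eps)+o(1)}$.
\end{proof}

\begin{lemma}\label{Lnotplain}
With $S$ an $m$-face in the $m$th term,
\[
\sum_{m\le m_1}n_m\Pr\bigl(S\text{ is empty, tame and not plain},\ x_S\ge-1\bigr)
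\le d^{-\eps}\Lambda.
\]
\end{lemma}

\begin{proof}
We split the sum into at most $L^2$ parts and bound each by
$d^{-2\eps}\Lambda$.

Suppose first that $m=j+r$ with $r>r_0$. If $x_S\ge-1$, then \eqref{j} gives
$\sum_{v\in S}H_v\ge0.8\cdot2^rL\ge K\beta^rL$. By Lemma~\ref{Lfar} and
\eqref{j}, the $m$th term is at most $n_j(wd)^rd^{-r-5}\le d^{-1}\Lambda$.

Now let $m\le j+r_0$, so that $k_S\ge1$. By \eqref{ktail}, the case
$k_S\ge k_0$ contributes at most $n_j(wd)^{r_0}d^{-k_0/2}\le d^{-1}\Lambda$. By
\eqref{max}, the case $h_S>h^*$ contributes at most
$n_me^{-h^*}\le d^{-1}\lambda_m$.

There remains the case where $h_S\le h^*$ and $k_S=k$, with $1\le k<k_0$. Put
$\ell=m-k\ge0$. By \eqref{hlow},
\[
h_S\ge(b/2)^k(2^m\tau-2)\ge b\,2^\ell\tau-2.
\]
We use $I_S=M_Se^{-h_S}$, Lemma~\ref{Lweighted} and $n_m\le n_\ell(wd)^k$. The
contribution is then at most
\[
n_\ell(wd)^k\,e^{2-b2^\ell\tau}\,d^{-k(1-4\eps)}
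\le d^{5\eps k_0}\lambda_\ell\,e^{-(b-1)2^\ell\tau}.
\]
If $2^\ell\tau\ge L/2$, this is at most $d^{-(b-1)/4}\Lambda$ by \eqref{eps}.
Otherwise \eqref{ratio} gives $\lambda_\ell\le Ld^{-1/2}\Lambda$, and the
contribution is at most $d^{-1/4}\Lambda$. Both bounds are less than
$d^{-2\eps}\Lambda$.
\end{proof}

We turn to the plain faces. The next lemma contains the cancellation on which
the proof rests: its bounds are linear in $\Psi$, whereas $y_v$ itself may be
of order $\sqrt\Psi$.

\begin{lemma}\label{Lplain}
Let $S$ be an $m$-face with $m\le j+r_0$, and let $\cP$ be the event that $S$
is plain. Then
\begin{align}
e^{2^m\tau}a_m&\ge1-9\cdot2^{3m/2}\Psi-d^{-\eps/2},\label{alow}\\
e^{2^m\tau}\E[I_Sx_S;\cP]&\le9\cdot2^{3m/2}\Psi+d^{-\eps/2}.\label{xup}
\end{align}
\end{lemma}

\begin{proof}
Let $\Pr_S$ be the probability measure with density $M_S(t)$. The idea is
that each vertex of $S$ behaves under $\Pr_S$ almost as it does under $\tP$.
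To make this precise we have to stop the martingales.

Put $B=\tau+1$, so that $e^B\le eL^3$. Let $\rho_v$ be the first time at which
$H_v$ reaches $B$. Let $\sigma_S$ be the first time at which either $H_z$
reaches $B$ for some $z\in S$, or $h_S$ reaches $h^*$. If either of these
times exceeds $t$, replace it by $t$. For $v\in S$, let $R_S$ be the process
\[
s\mapsto\one\{\text{no face meeting $S$ and missing $v$ is chosen by time $s$}\}
\,e^{h_S(s)-H_v(s)},
\]
stopped at $\sigma_S$. It is a martingale with mean $1$, and it has no jumps
in common with $M_v$. So $R_S(t)M_v(\rho_v)$ is the density of a probability
measure $\Pr^v$. As $R_S(\sigma_S)M_v(\sigma_S)=M_S(\sigma_S)$, the measures
$\Pr^v$ and $\Pr_S$ agree on $\cF_{\sigma_S}$.

Let $S$ and $S'$ be $m$-faces containing $v$, and let $s'$ be the dimension of
$S\cap S'$. By the Helly property, the faces that meet both $S$ and $S'$ but
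miss $v$ are chosen with intensity $X_s(S\cap S')-X_s(\{v\})$. Hence
$R_SR_{S'}$ becomes a martingale when divided by $\exp(h_{S\cap S'}-H_v)$
stopped at $\sigma_S\wedge\sigma_{S'}$. It follows that
\[
\E[R_S(t)R_{S'}(t)]\le\min\bigl(e^{(2^{s'}-1)B},e^{h^*}\bigr),
\]
which equals $1$ if $s'=0$. For a uniformly random pair $(S,S')$, the
probability that $s'\ge i$ is at most $(m^2/d)^i$. So the average $\bar R$ of
$R_S(t)$ over all $m$-faces $S\ni v$ satisfies
\[
\E(\bar R-1)^2\le\sum_{i\ge1}(m^2/d)^i\min\bigl(e^{2^iB},d^{K_1+1}\bigr)
\le d^{-1+o(1)}.
\]
Suppose that $f$ is $\cF_t$-measurable, is invariant under the automorphisms
fixing $v$, and satisfies $|f|\le L$. By symmetry,
$\E^vf=\E[\bar RM_v(\rho_v)f]$. Since $M_v(\rho_v)\le e^B$,
\begin{equation}\label{transfer}
\bigl|\E^vf-\E[M_v(\rho_v)f]\bigr|\le d^{-1/3}.
\end{equation}

The variable $\hat y_v=\min(y_v,1)=H_v(\rho_v)-\tau$ is
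$\cF_{\rho_v}$-measurable, so its law under the density $M_v(\rho_v)$ is its
law under $\tP$. Put $\Psi_*=\Psi+d^{-1/3}$. Then \eqref{ybounds} and
\eqref{transfer} give
\begin{equation}\label{vbounds}
\E^v\hat y_v\le2\Psi_*,\qquad \E^v(\hat y_v^-)^2\le2\Psi_*,\qquad
\Pr^v(y_v\ge1)\le4\Psi_*.
\end{equation}

Partition the probability space into three events in $\cF_{\sigma_S}$. Let
$\cD$ be the event that $H_z(\sigma_S)=B$ for some $z\in S$. Let $\cH$ be the
event that $\cD$ fails and $h_S(\sigma_S)=h^*$. Let $\cG$ be the remaining
event, on which $\sigma_S=t$. By \eqref{vbounds},
\begin{equation}\label{D}
\Pr_S(\cD)\le4\cdot2^m\Psi_*.
\end{equation}
We now split $\sum_{v\in S}\E^v\hat y_v$ according to this partition. The
event $\cG$ contributes exactly $\E_S[x_S;\cG]$. On $\cH$ we have
$\hat y_v\ge H_v(\sigma_S)-\tau$, and
$\sum_{v\in S}(H_v(\sigma_S)-\tau)\ge h^*-2^m\tau\ge L$. So $\cH$ contributes
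at least $L\Pr_S(\cH)$. By the Cauchy--Schwarz inequality, $\cD$ contributes
at least $-2^m(2\Psi_*\Pr_S(\cD))^{1/2}$. The total is at most
$2^{m+1}\Psi_*$, and therefore
\begin{equation}\label{key}
\E_S[x_S;\cG]+L\Pr_S(\cH)\le5\cdot2^{3m/2}\Psi_*.
\end{equation}

Since $h_S\le2^m\tau+x_S$ and $e^{-x}\ge1-x$,
\[
e^{2^m\tau}a_m=\E_Se^{2^m\tau-h_S}\ge\E_S[1-x_S;\cG]
=1-\Pr_S(\cD)-\Pr_S(\cH)-\E_S[x_S;\cG].
\]
Together with \eqref{D} and \eqref{key}, this proves \eqref{alow}.

On $\cP$, \eqref{hlow} shows that $2^m\tau-h_S$ lies between $-x_S$ and
$-x_S+d^{-\eps+o(1)}$. As $xe^{-x}\le1$, it follows that
\[
e^{2^m\tau}\E[I_Sx_S;\cP]=\E_S[x_Se^{2^m\tau-h_S};\cP]
\le\E_S[x_Se^{-x_S};\cP]+d^{-\eps+o(1)}.
\]
We bound $x_Se^{-x_S}$ by $1$ on $\cD$, by $L/d$ on $\cH$ (where $x_S\ge L$),
and by $x_S$ on $\cG$. Since $x_S\ge-K_1L$, this gives
\begin{equation}\label{split}
\E_S[x_Se^{-x_S};\cP]\le\Pr_S(\cD)+L/d+\E_S[x_S;\cG]+K_1L\Pr_S(\cG\setminus\cP).
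\end{equation}
On $\cG\setminus\cP$, either $|D_v|>d^{2\eps}$ for some $v\in S$, or else $S$
is tame with $h_S\le h^*$ and $k_S\ge1$. By \eqref{transfer} and
Lemmas~\ref{Ltame} and~\ref{Lweighted},
\[
\Pr_S(\cG\setminus\cP)\le2^m(e^BLd^{-\eps}+d^{-1/3})+d^{-1+4\eps}
\le d^{-\eps+o(1)}.
\]
Substituting this, \eqref{D} and \eqref{key} into \eqref{split} proves
\eqref{xup}.
\end{proof}

\section{Analysis: proof of Theorems \ref{thm.main} and \ref{thm.dim}}
\label{sec:analysis}

We now regard $j$, $\lambda_m$ and $\Lambda$ as functions of time.

\begin{lemma}\label{Lpsi}
We have $\Psi(t)\le3^{-m_0}$ for all $t\le t_1$. Moreover,
$\int_{t_0}^{t_1}\Lambda\,dt\le2$.
\end{lemma}

\begin{proof}
By Lemma~\ref{Learly}, $\Psi<3^{-m_0}$ on $[0,t_0]$. The function $\Psi$ is
continuous. Let $t_*$ be the first time in $[t_0,t_1]$ at which it equals
$3^{-m_0}$, with $t_*=t_1$ if there is none.

Consider times in $[t_0,t_*]$. Since $2^{3/2}<3$ and $j\le m_0+1$,
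\eqref{alow} gives $n_ja_j\ge\Lambda/2$. By \eqref{du},
\begin{equation}\label{timechange}
\Lambda\le-2u'=2u\,\frac{d\tau}{dt}.
\end{equation}

We bound $\psi(t)-\psi(t_0)=\E[\xi_v-\Theta_v;\,t_0<T_v\le t]$ according to the
type of $S_v$ at time $T_v$. By \eqref{xi} and Lemma~\ref{Ltame}, faces that
are not tame contribute at most $\sqrt{2\zeta}$. For the others we use the
integral form in \eqref{drift}. A tame $m$-face has $2^{-m}x_S\le L$. So, by
Lemma~\ref{Lnotplain}, the tame faces that are not plain contribute at most
$Ld^{-\eps}\Lambda$ to the integrand. By \eqref{xup}, the plain faces
contribute at most
\[
\sum_{m\le j+r_0}\lambda_m\bigl(9\cdot2^{m/2}\Psi+d^{-\eps/2}\bigr)
\le\Lambda\bigl(C2^{j/2}\Psi+Ld^{-\eps/2}\bigr).
\]

We pass to the time $\tau$ using \eqref{timechange}, and regard $\psi$ as a
function of $\tau$. Recall that $u\Psi=\psi$, and that $2^j\le3L/\tau$ by
\eqref{j}. With Lemma~\ref{Learly}, we obtain
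\[
\psi(\tau)\le2L^44^{-m_0}+C\int_{\tau_0}^{\tau}\sqrt{L/s}\;\psi(s)\,ds,
\qquad\tau_0\le\tau\le\tau(t_*).
\]
Gronwall's inequality and $u\ge L^{-3}$ now give
\[
\Psi(t_*)\le2L^74^{-m_0}\exp\bigl(C\sqrt{L\log L}\bigr)<3^{-m_0},
\]
because $m_0\ge L^{2/3}$. Hence $t_*=t_1$. The second claim follows by
integrating \eqref{timechange}.
\end{proof}

Next we show that the dimension of $S_v$ is almost determined by $\Theta_v$.

\begin{lemma}\label{Ldim}
With probability $1-O(L^{-3})$,
\begin{equation}\label{dim}
2^{J_v}\Theta_v\ge L-6\log L\qquad\text{and}\qquad
2^{J_v-1}\Theta_v\le L+6\log L.
\end{equation}
\end{lemma}

\begin{proof}
By Lemma~\ref{Ltail}, there is an integer $m_2=O(\log L)$ such that
$\Pr(J_v>m_2)\le L^{-3}$. Hence, with probability $1-O(L^{-3})$, we have
$t_0<T_v\le t_1$ and $J_v\le m_2$, and $S_v$ is tame at time $T_v$.

Put $\delta=2^{-m_2}=L^{-O(1)}$. Suppose that $T_v\le t_1$ and
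$\xi_v<\Theta_v-\delta$. Consider the last time $t<T_v$ at which $\tau(t)$ is
a multiple of $\delta/2$. Then $v$ is empty at time $t$, and
$y_v(t)<-\delta/2$. For a fixed $t\le t_1$, this has probability at most
\[
\tP\bigl(y_v(t)<-\delta/2\bigr)\le8\delta^{-2}3^{-m_0},
\]
by $I_v\le M_v$, \eqref{ybounds} and Lemma~\ref{Lpsi}. There are only
$L^{O(1)}$ such times. Using \eqref{union}, we conclude that, with probability
$1-O(L^{-3})$, we also have $x_{S_v}(T_v)\ge-1$.

A plain $m$-face with $x_S\ge-1$ has $h_S\ge2^m\tau-2$, by \eqref{hlow}. So
\eqref{max} gives
\[
n_m\Pr(S\text{ is empty and plain},\ x_S\ge-1)\le e^2\lambda_m.
\]
By \eqref{cover} and Lemma~\ref{Lnotplain}, the probability that all the
above properties hold, and that $\lambda_{J_v}<L^{-5}\Lambda$ at time $T_v$,
is at most
\[
\int_{t_0}^{t_1}\bigl(d^{-\eps}+e^2(m_1+1)L^{-5}\bigr)\Lambda\,dt=O(L^{-4}).
\]

We may therefore assume that $\lambda_{J_v}\ge L^{-5}\Lambda$ at time $T_v$.
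Then $\lambda_{J_v+1}\le L^5\lambda_{J_v}$, and \eqref{ratio} gives the first
inequality in \eqref{dim}. As $\Theta_v\le\tau_1$, this forces $J_v\ge1$. The
second inequality follows in the same way from
$\lambda_{J_v-1}\le L^5\lambda_{J_v}$.
\end{proof}

Define $J_v^*=\lceil\log_2(L/\Theta_v)\rceil$. Let $A$ be the event that
$|2^i\Theta_v-L|\le6\log L$ for some $i\in\Z$. If \eqref{dim} holds and $A$
fails, then $J_v=J_v^*$. Since $\Theta_v$ is standard exponential,
\begin{equation}\label{window}
\E[1+\Theta_v;A]\le12\log L\sum_{i\in\Z}2^{-i}(1+2^{1-i}L)e^{-2^{-i-1}L}
=O\Bigl(\frac{\log L}L\Bigr).
\end{equation}
Thus $\Pr(J_v\ne J_v^*)=O(L^{-1}\log L)$. Also
\[
\Pr(J_v^*\le i)=\Pr(\Theta_v\ge2^{-i}L)=\exp(-2^{-i}L),
\]
and Theorem~\ref{thm.dim} follows.

For Theorem~\ref{thm.main}, note that $2^{-J_v^*}\le\Theta_v/L$ always, and
that $2^{-J_v}\le2\Theta_v/L$ when \eqref{dim} holds. We use \eqref{window}
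when \eqref{dim} holds, and Lemma~\ref{Ldim} with the Cauchy--Schwarz
inequality when it fails. This gives
\begin{equation}\label{JJ}
\E\bigl|2^{-J_v}-2^{-J_v^*}\bigr|=O(L^{-2}\log L).
\end{equation}
Let $V(s)$ be the proportion of vertices $v$ with $\Theta_v\ge s$, so that
$\E V(s)=e^{-s}$. We have
$2^{-J_v^*}=\sum_{i\in\Z}2^{-i-1}\one\{\Theta_v\ge2^{-i}L\}$, and hence
\begin{equation}\label{Vsum}
2^{-d}\sum_v2^{-J_v^*}=\sum_{i\in\Z}2^{-i-1}V(2^{-i}L).
\end{equation}
By \eqref{Phi}, the expectation of \eqref{Vsum} is exactly $\Phi(\log_2L)/L$.
It remains to prove that this sum is concentrated.

Fix $t\le t_1$, and define $B$ and $\rho_v$ as in the proof of
Lemma~\ref{Lplain}. By Pinsker's inequality,
\[
\E|M_v(t)-I_v(t)/u|=\tE|1-e^{-y_v}|\le\sqrt{2\Psi},
\]
and by \eqref{ybounds},
\[
\E|M_v(t)-M_v(\rho_v)|\le2\,\tP(y_v\ge1)\le8\Psi.
\]
The stopped martingales at two vertices $v$ and $z$ are bounded by $e^B$, and
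they jump together only if $z\in S_v$. So their covariance is at most
$e^{2B}\Pr(z\in S_v)$. The average of $\Pr(z\in S_v)$ over $z$ is
$\E2^{J_v-d}\le\zeta+2^{m_1-d}$. Hence the average of $M_v(\rho_v)$ over $v$
has mean $1$ and variance at most $e^{2B}(\zeta+2^{m_1-d})$. Combining these
estimates with Lemma~\ref{Lpsi}, we get
\[
\E|V(s)-e^{-s}|\le\exp(-cL^{2/3}),\qquad s\le\tau_1.
\]

In \eqref{Vsum}, the terms with $2^{-i}L\le\tau_1$ have coefficients summing
to at most $1$. The other terms are non-negative and have total expectation
$O(L^{-3})$. So the expected distance of \eqref{Vsum} from $\Phi(\log_2L)/L$
is $O(L^{-3})$. Together with \eqref{Zsum} and \eqref{JJ}, this proves
\eqref{main}. The other assertions of Theorem~\ref{thm.main} follow because
$\Phi$ is bounded away from zero. \qed

\end{document}
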